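\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\HJ}{L_{\mathrm T}}
\newcommand{\CT}{C_{\mathrm T}}
\newcommand{\hT}{h_{\mathrm T}}

\title{Hermite Reduction and the Icosian Leech Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

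\begin{document}

\begin{abstract}
We give an elementary proof that there are exactly two positive definite
unimodular Hermitian lattices of rank~$3$ over the icosian ring, with
isometry groups $\SL_2(5)^3\rtimes S_3$ and~$2.J_2$.

One step of Hermite reduction in rank~$2$, based on the covering radius
of~$E_8$, shows that a nonsplit lattice contains three orthogonal vectors
of norm~$2$.  Linear algebra over~$\F_4$ then identifies it with Tits's
icosian Leech lattice and yields the order of its group.  Simplicity
modulo the center is proved directly.  The argument uses no mass formula,
neighbor method, modular form, or property of the real Leech lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection*{From the Hall--Janko group to a class number}

This paper derives the uniqueness of the icosian Leech lattice, together
with its symmetry group, from the Euclidean algorithm in the icosian ring.

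Hall and Wales proved that there is exactly one simple group~$J_2$ of
order $604\,800$ \cite{HallWales}.  Its double cover~$2.J_2$ is a
quaternionic reflection group of rank~$3$ \cite{Cohen}.  Put
\[
 K=\Q(\sqrt5),\qquad \tau=\frac{1+\sqrt5}{2},\qquad
 D=\left(\frac{-1,\,-1}{K}\right),
\]
and let $\cI\subset D$ be the icosian ring, a maximal order over
$\cO_K=\Z[\tau]$.  Tits realized~$2.J_2$ on a unimodular Hermitian
$\cI$-lattice~$\HJ$ of rank~$3$ which, as a $\Z$-lattice, is the Leech
lattice \cite{Tits}.  Wilson studied the resulting geometry
\cite{Wilson,WilsonBook}.

Coulangeon showed by the neighbor method that $\cI^3$ and~$\HJ$ are the
only classes in their genus \cite{Coulangeon}, and the result also occurs
in Kirschmer's enumeration of genera of small class number
\cite{Kirschmer}.  H\"ohn recently gave a proof through Hashimoto's mass
formula \cite{Hashimoto}, the Siegel--Weil formula, Hilbert modular forms,
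and projective designs \cite{Hoehn}.  We prove the classification in the
form of \cite[Theorem~1.1]{Hoehn}, writing $\Aut_{\cI}(L)$ for the
$\cI$-linear isometry group of~$L$.

\begin{theorem}[rank-$3$ classification]\label{thm:main}
The genus~$\cG_3$ of positive definite unimodular right $\cI$-lattices of
rank~$3$ consists of the two classes $[\cI^3]$ and~$[\HJ]$.  Moreover,
\[
 \Aut_{\cI}(\cI^3)\cong\SL_2(5)^3\rtimes S_3,
 \qquad
 \Aut_{\cI}(\HJ)\cong2.J_2,
\]
and these groups have orders $10\,368\,000$ and $1\,209\,600$.
\end{theorem}

The proof consists of Propositions~\ref{prop:dichotomy},
\ref{prop:frames}, and~\ref{prop:normal} and the count in
Lemma~\ref{lem:roots}.  It is assembled in
Section~\ref{sec:identification}.

\subsection*{From a binary inequality to orthogonal frames}

The difficulty is to obtain coordinates on a lattice about which only
unimodularity is known.  The orthogonal complement of a shortest vector
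is a lattice of rank~$2$ whose discriminant is at most its minimum.
Hermite reduction shows that, in the absence of vectors of norm~$1$, both
numbers are~$2$ and the complement contains an orthogonal pair of vectors
of norm~$2$.  The original lattice is therefore glued from three
orthogonal lines along a self-dual code in~$\F_4^6$.  This code has a
single normal form.  Existence of the normal form gives uniqueness of the
lattice, and counting the ways to reach it gives the stabilizer of the
three lines.

\subsection*{Inputs and contributions}

The classification and both group orders use only textbook facts on the
icosians and the covering radius of~$E_8$, stated in
Section~\ref{sec:order}.  Two further results, stated in
Section~\ref{sec:identification}, serve only to attach the name~$2.J_2$ to
a group already shown to be a perfect double cover of a simple group of
order $604\,800$.  We do not use Tits's determination of the group or
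Cohen's classification.

Several ideas are borrowed.  Passing to the complement of a shortest
vector is Mordell's device \cite{Mordell}, which Vance extended to maximal
orders in imaginary quadratic fields and definite rational quaternion
algebras \cite{Vance}.  Covering radii of trace forms are a standard
source of Euclidean algorithms \cite{Lenstra,BCC}.  Deducing uniqueness
and the group order together from a frame and its code is Conway's method
\cite{Conway}.  The code of~$\HJ$, its stabilizer, and the verification in
Lemma~\ref{lem:tits} appear in \cite[\S6]{Hoehn}.  The $315$ reflection
lines are classical \cite{Cohen,Tits,Wilson}.  The closest treatment of
the group is \cite[\S9.7]{HoehnAtlas}, which counts frames in the
explicit lattice and obtains transitivity on them from explicit
reflections.  Our simplicity proof follows the usual pattern of Iwasawa's
lemma.

What appears to be new is Proposition~\ref{prop:binary}, which produces a
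frame in \emph{every} nonsplit lattice.  Earlier proofs establish
completeness of the list by a mass formula, which rests on a Tamagawa
number, or by neighbors, which rest on strong approximation.  Here that
step is replaced by the inequality~\eqref{eq:hermite}.  Transitivity on
frames then needs no separate argument.  The theta series, design, and
rigidity theorems of \cite{Hoehn} are not needed and are not reproved.

Section~\ref{sec:order} collects the preliminaries, and
Section~\ref{sec:reduction} constructs frames.  Section~\ref{sec:tits}
proves uniqueness and computes the group order.
Section~\ref{sec:simple} identifies the group.

\section{The icosian order and its lattices}\label{sec:order}

\subsection{The field}

Let $a\mapsto a'$ be the conjugation of~$K$.  For totally nonnegative~$a$
put $\|a\|=\sqrt{aa'}$.  The ring~$\cO_K$ is principal, the primes $2$
and~$3$ are inert, and the totally positive units are the
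powers~$\tau^{2k}$.  Hence, for totally positive $a\in\cO_K$,
\begin{equation}\label{eq:small}
 \|a\|^2<7\quad\Longrightarrow\quad
 a\in\tau^{2\Z}\cdot\{1,\,2,\,2+\tau\},
\end{equation}
the three cases having $\|a\|=1$, $2$, and~$\sqrt5$.  Define the
$\Q$-linear map
\[
 T:K\to\Q,\qquad T(a)=\frac{\tau^{-1}a+\tau a'}{\sqrt5}.
\]
Then $T(1)=1$ and $T(\tau)=0$.  On totally positive integers $T$ takes
positive integer values, and it takes the value~$1$ only at $1$ and
$1+\tau=\tau^2$.

\begin{lemma}[balancing by units]\label{lem:balance}
Let $a\in K$ be totally positive.  Then $T(a)\ge\frac2{\sqrt5}\|a\|$, and
$T(\tau^{2k}a)\le\|a\|$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
Write $\tau^{-1}a=\|a\|\tau^t$ with $t$ real.  Then
$T(a)=\|a\|(\tau^t+\tau^{-t})/\sqrt5$, which gives the first claim.
Multiplying~$a$ by~$\tau^2$ adds~$2$ to~$t$, so we can arrange
$|t|\le1$.  Now use $\tau+\tau^{-1}=\sqrt5$.
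\end{proof}

\subsection{The icosians}

Write $\nrd(q)=q\overline q$ and $\cI^1=\{u\in\cI:\nrd(u)=1\}$.  We use
the following standard facts.
\begin{enumerate}
\item[(I1)] The group $\cI^1$ is isomorphic to $\SL_2(5)$, of order~$120$
\cite[Ch.~8, \S2.1]{ConwaySloane}.
\item[(I2)] There is an isomorphism $\cI/2\cI\cong M_2(\F_4)$, because
$\cI$ is maximal and $D$ splits at~$2$.  It turns conjugation into the
adjugate and $\nrd$ into the determinant.
\item[(I3)] With the squared length $2T(\nrd q)$, the additive
group~$\cI$ is the root lattice~$E_8$, whose covering radius is~$1$
\cite[Ch.~8, \S2.1 and Ch.~4, \S8.1]{ConwaySloane}.
\end{enumerate}
(The form used in \cite{ConwaySloane} is $T(\nrd(\tau q))$, which is
equivalent to $T(\nrd q)$ under $q\mapsto\tau q$.)  By~(I3),
\begin{equation}\label{eq:cover}
 \text{for every $q\in D$ there is $\lambda\in\cI$ with }
 T(\nrd(q-\lambda))\le\tfrac12.
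\end{equation}
Lemma~\ref{lem:balance} gives $\|\nrd(q-\lambda)\|\le\sqrt5/4<1$.  So
$\cI$ is Euclidean on both sides.  Its one-sided ideals are principal, and
its finitely generated torsion-free modules are free.

\begin{lemma}[lifting modulo~$2$]\label{lem:lifts}
\leavevmode
\begin{enumerate}
\item[(a)] Each matrix in $M_2(\F_4)$ of determinant $\tau^{2k}\bmod2$ has
exactly two lifts to~$\cI$ of reduced norm~$\tau^{2k}$.
\item[(b)] Each matrix of rank~$1$ has exactly eight lifts of reduced
norm~$2$, and every element of reduced norm~$2$ reduces to a matrix of
rank~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by~$\tau^{-k}$ reduces us to $k=0$.  If
$u\in\cI^1\setminus\{\pm1\}$, both conjugates of $\nrd((u-1)/2)$ lie
in~$(0,1)$, so $u\not\equiv1\pmod{2\cI}$.  Thus $\cI^1\to\SL_2(4)$ has
kernel $\{\pm1\}$, and it is onto because $|\SL_2(4)|=60$.

(b) We have $[\cI:\pi\cI]=\|\nrd\pi\|^4$.  If $\nrd\pi=2$, then $\pi\cI$
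has index~$16$ and contains~$2\cI$, so $\pi$ reduces to a matrix of
rank~$1$.  There are five right ideals of index~$16$ containing~$2\cI$,
one for each line in~$\F_4^2$.  Each is principal, so by~\eqref{eq:small}
it has a generator of reduced norm~$2$, and hence $120$ such generators.
By~(a), two-sided multiplication by~$\cI^1$ is transitive on the $75$
matrices of rank~$1$.  Each therefore has $600/75=8$ lifts.
\end{proof}

\subsection{Minimum and discriminant}

A \emph{lattice}~$M$ is a finitely generated right $\cI$-module spanning a
right $D$-space with a totally positive definite Hermitian form~$h$,
linear in the second variable.  Its dual is
$M^\#=\{x:h(x,M)\subseteq\cI\}$.  It is \emph{integral} if
$M\subseteq M^\#$ and \emph{unimodular} if $M=M^\#$.  The \emph{norm}
of~$x$ is $h(x,x)$, and a \emph{root} is a lattice vector of norm~$2$.
For integral~$M$ put
\[
 m(M)=\min_{0\ne x\in M}\|h(x,x)\|,\qquad \delta(M)=[M^\#:M]^{1/8}.
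\]
Thus $m(M)=1$ exactly when $M$ has a vector of norm~$1$.  A vector~$x$
attaining~$m(M)$ is called \emph{minimal}.  It generates $M\cap xD$, since
that module is free of rank~$1$, and so it extends to a basis of~$M$.

Suppose Gram--Schmidt orthogonalization of a basis of~$M$ gives vectors of
norms $b_1,\dots,b_n$.  Then
\begin{equation}\label{eq:disc}
 \delta(M)=\|b_1\cdots b_n\|.
\end{equation}
Indeed, $[M^\#:M]$ is the absolute determinant of the Gram matrix as a
$\Q$-linear map of~$D^n$.  The Gram matrix is a product of
$\diag(b_1,\dots,b_n)$ and two unipotent matrices, and multiplication
by~$b_j$ on~$D$ has determinant~$\|b_j\|^8$.

\section{Hermite reduction, the split class, and frames}\label{sec:reduction}

\subsection{The binary inequality}

\begin{proposition}[binary lattices of small discriminant]\label{prop:binary}
Let $M$ be an integral lattice of rank~$2$ with $m(M)>1$ and
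$\delta(M)\le m(M)$.  Then $m(M)=\delta(M)=2$.  In particular $M$ has
roots, and every root of~$M$ is orthogonal to another root of~$M$.
\end{proposition}

\begin{proof}
Write $m=m(M)$ and $\delta=\delta(M)$.  Let $y$ be any minimal vector, of
norm~$b$, and extend it to a basis $y,z$.  Write $z=yq+w$ with $q\in D$
and $w\perp y$, and let $c$ and~$d$ be the norms of $w$ and~$z$.  Then
\[
 d/b=c/b+\nrd(q),\qquad \|c/b\|=\delta/m^2,\qquad \|d/b\|\ge1.
\]
Replacing $z$ by~$z\tau^k$, we may assume $T(c/b)\le\delta/m^2$ by
Lemma~\ref{lem:balance}.  Replacing $z$ next by $z-y\lambda$ does not
change~$c$, and by~\eqref{eq:cover} it achieves $T(\nrd q)\le1/2$.  Hence
\begin{equation}\label{eq:hermite}
 \frac2{\sqrt5}\le T(d/b)\le\frac{\delta}{m^2}+\frac12
 \le\frac1m+\frac12.
\end{equation}
Since $2/\sqrt5-1/2>0.39$, we get $m^2<7$.  By~\eqref{eq:small}, we may
therefore choose~$y$ with $b=2$ or $b=2+\tau$.

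If $b=2+\tau$, then $5/b=3-\tau\in\cO_K$, so $5T(d/b)$ is an integer.  But
\eqref{eq:hermite} places it between $2\sqrt5>4$ and $\sqrt5+5/2<5$.  Thus
$m=2$, and we may take~$y$ to be any root.

Now \eqref{eq:hermite} forces $\delta>1$, because $3/4<2/\sqrt5$.  Put
$p=h(y,z)=2q\in\cI$.  Then
\[
 2c=2d-\nrd(p)\in\cO_K,\qquad 1<\|2c\|=\delta\le2.
\]
By~\eqref{eq:small}, $\delta=2$ and $c=\tau^{2k}$ for some~$k$.  It follows
that $\nrd(p)\in2\cO_K$, so $p$ reduces to a singular matrix.  This matrix
annihilates a matrix of rank~$1$, and Lemma~\ref{lem:lifts}(b) gives
$\pi\in\cI$ with $\nrd(\pi)=2$ and $p\pi\in2\cI$.  Then
\[
 w\pi\tau^{-k}=\bigl(z\pi-y\,(p\pi/2)\bigr)\tau^{-k}
\]
is a root of~$M$ orthogonal to~$y$.
\end{proof}

\subsection{The two cases in rank three}

Following \cite{Hoehn}, call a unimodular lattice of rank~$3$
\emph{extremal} if it has no vector of norm~$1$.  A \emph{root line} is a
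line~$xD$ spanned by a root, and a \emph{frame} is a set of three mutually
orthogonal root lines.

\begin{proposition}[split or framed]\label{prop:dichotomy}
Let $L$ be unimodular of rank~$3$.
\begin{enumerate}
\item[(a)] If $L$ is not extremal, then $L\cong\cI^3$ and
$\Aut_{\cI}(L)\cong\SL_2(5)^3\rtimes S_3$.
\item[(b)] If $L$ is extremal, then $m(L)=2$.  Every root line lies in a
frame, and every orthogonal pair of root lines lies in a unique frame.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A vector~$e$ of norm~$1$ splits off, since $v-e\,h(e,v)\in L$ for all
$v\in L$.  Its complement has rank~$2$ and $\delta=1$, so it contains a
vector of norm~$1$ by Proposition~\ref{prop:binary}.  After splitting this
off, the remaining summand has a generator of norm~$\tau^{2k}$, which we
rescale to norm~$1$.  Thus $L\cong\cI^3$.

Applying~$T$ to $\sum_j\nrd(\lambda_j)=1$ shows that a vector of norm~$1$
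in~$\cI^3$ has a single nonzero coordinate.  So the isometries of~$\cI^3$
are the monomial matrices with nonzero entries in~$\cI^1$.

(b) Let $x$ be any minimal vector, of norm~$a$, and put
$M=L\cap x^\perp$.  As $x$ belongs to a basis and $L=L^\#$, there is
$v\in L$ with $h(x,v)=1$.  Then $L=M\oplus v\cI$.  Append~$v$ to a basis
of~$M$.  The last Gram--Schmidt vector is~$xa^{-1}$, of norm~$a^{-1}$, so
\eqref{eq:disc} gives $1=\delta(L)=\delta(M)/\|a\|$.  Hence
\[
 1<m(L)=\delta(M)\le m(M),
\]
and Proposition~\ref{prop:binary} gives $m(L)=2$.  We may now take $x$ to
be any root.  The same proposition says that $M$ has roots and that each
of them completes, together with~$x$, to a frame.  Two lines of a frame
determine the third.
\end{proof}

In an extremal lattice every root~$x$ is minimal.  So $L\cap xD=x\cI$, and
the roots on~$xD$ are the $120$ vectors of~$x\cI^1$.

\section{Tits's lattice: uniqueness and group order}\label{sec:tits}

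\subsection{Lattices from codes}

Give $D^3$, with standard basis $e_1,e_2,e_3$, the form
\[
 \hT(\lambda,\mu)=\frac12\sum_{j=1}^3\overline{\lambda_j}\mu_j.
\]
Let $V=\F_4^2$, and give $V^3$ the symplectic form
$\sum_j\det(v_j,w_j)$.  The reduction of $\lambda\in\cI^3$ is a triple of
$2\times2$ matrices.  Their first columns form a word in~$V^3$, and so do
their second columns.  For a subspace $C\subseteq V^3$, let $L(C)$ consist
of those $\lambda\in\cI^3$ for which both words lie in~$C$.

Right multiplication by matrix units shows that every lattice between
$2\cI^3$ and~$\cI^3$ is $L(C)$ for a unique~$C$.  For $A,B\in M_2(\F_4)$,
the entries of $\operatorname{adj}(A)B$ are the four determinants formed
from a column of~$A$ and a column of~$B$.  Since $(2\cI^3)^\#=\cI^3$, it
follows that
\[
 L(C)^\#=L(C^\perp).
\]
Also, $L(C)\cap e_jD=2e_j\cI$ if and only if no nonzero word of~$C$ is
supported on the $j$th coordinate.  Call~$C$ \emph{admissible} if this
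holds for all~$j$ and $C=C^\perp$.

Let $\CT$ be the subspace with basis
\begin{equation}\label{eq:basis}
 (f_1,f_1,0),\qquad(f_1,0,f_1),\qquad(f_2,f_2,f_2),
\end{equation}
where $f_1,f_2$ is the standard basis of~$V$.  These words are mutually
orthogonal, and $\CT$ is admissible.  Put $\HJ=L(\CT)$.  Explicitly,
$\lambda\in\cI^3$ lies in~$\HJ$ if and only if
\begin{equation}\label{eq:rows}
 \text{the matrices $\lambda_j\bmod2$ have equal second rows, and their
 first rows sum to~$0$.}
\end{equation}
This is Tits's lattice in the form used in \cite[\S6.1]{Hoehn}:
\[
 \lambda_1\equiv\lambda_2\equiv\lambda_3\pmod{\mathfrak P},\qquad
 \lambda_1+\lambda_2+\lambda_3\in\mathfrak P_0.
\]
Here $\mathfrak P$ and~$\mathfrak P_0$ are the right ideals on which the
second and the first row vanish, respectively.  Any two distinct maximal
right ideals above~$2$ take this form for a suitable isomorphism in~(I2).

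\begin{lemma}[existence]\label{lem:tits}
The lattice~$\HJ$ is unimodular and extremal.
\end{lemma}

\begin{proof}
It is unimodular because $\CT=\CT^\perp$.  A vector of norm~$1$ would have
$\sum_j\nrd(\lambda_j)=2$.  Applying~$T$ shows that some coordinate is
zero.  By~\eqref{eq:rows} all second rows then vanish, so every
$\nrd(\lambda_j)$ lies in~$2\cO_K$.  Applying~$T$ again leaves a single
nonzero coordinate.  It lies in~$2\cI$, and so cannot have reduced
norm~$2$.
\end{proof}

\begin{remark}[the genus]\label{rem:genus}
Left multiplication by $(1+i)^{-1}$ carries $(D^3,\hT)$ isometrically onto
the standard Hermitian space.  At each finite prime, $\cI$ becomes a
$2\times2$ matrix ring, and unimodular lattices correspond by Morita
equivalence to unimodular alternating forms, which are determined by their
rank.  So $\HJ$ does lie in the genus of~$\cI^3$.
\end{remark}

\subsection{The normal form of a frame}

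\begin{lemma}[uniqueness of the code]\label{lem:code}
If $C$ is admissible, exactly $48$ elements of $\SL_2(4)^3$ carry $C$
to~$\CT$.
\end{lemma}

\begin{proof}
Each coordinate projection $C\to V$ is onto, since otherwise $C^\perp=C$
would contain a nonzero word supported on that coordinate.  As $\dim C=3$,
the words vanishing in a given coordinate form a line.

Choose a nonzero word $(a_1,a_2,0)\in C$; there are $3$ choices, and
$a_1\ne0$.  The nonzero words vanishing in the second coordinate are
orthogonal to it and have nonzero first coordinate.  So exactly one of
them has the form $(a_1,0,a_3)$.  Next choose $(b_1,b_2,b_3)\in C$ with
$\det(a_1,b_1)=1$; there are $16$ choices.  Orthogonality gives
$\det(a_j,b_j)=1$ for all~$j$.  Hence a unique $g\in\SL_2(4)^3$ sends each
pair $(a_j,b_j)$ to $(f_1,f_2)$.  It sends our three words
to~\eqref{eq:basis}, so $gC=\CT$.

Conversely, if $gC=\CT$, the preimages of~\eqref{eq:basis} are one of
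these $3\cdot16$ choices, and they determine~$g$.
\end{proof}

\begin{proposition}[uniqueness of the framed lattice]\label{prop:frames}
Let $L$ be extremal and let $(\ell_1,\ell_2,\ell_3)$ be an ordered frame
of~$L$.  There are exactly $384$ isometries $L\to\HJ$ carrying each
$\ell_j$ to~$e_jD$.
\end{proposition}

\begin{proof}
Choose roots $x_j\in\ell_j$.  The map
$\varphi(v)=(h(x_1,v),h(x_2,v),h(x_3,v))$ is an isometry of~$LD$ onto
$(D^3,\hT)$ with $\varphi(x_j)=2e_j$.  Integrality gives
$2\cI^3\subseteq\varphi(L)\subseteq\cI^3$, so $\varphi(L)=L(C)$ for
some~$C$.  This code is admissible because $L=L^\#$ and
$L\cap\ell_j=x_j\cI$.

An isometry of the required kind sends $x_j$ to $2e_ju_j$ with
$u_j\in\cI^1$.  It is therefore $\diag(u_1,u_2,u_3)\circ\varphi$.  Such a
map has image~$\HJ$ exactly when the reduction of $(u_1,u_2,u_3)$ carries
$C$ to~$\CT$.  By Lemmas~\ref{lem:lifts}(a) and~\ref{lem:code}, there are
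$2^3\cdot48$ such triples.
\end{proof}

Thus $\HJ$ is the only extremal lattice, and $G=\Aut_{\cI}(\HJ)$ is
transitive on its ordered frames, with stabilizer of order~$384$.

\subsection{The root lines}

Let $Q\subset\cI^1$ be the preimage of the upper unitriangular subgroup
of~$\SL_2(4)$.  It is a Sylow $2$-subgroup of $\SL_2(5)$, hence a
quaternion group of order~$8$.  Write $[q_1,q_2,q_3]$ for the line
$(q_1,q_2,q_3)D$.

\begin{lemma}[root lines]\label{lem:roots}
The lattice~$\HJ$ has $315$ root lines.  Those with a zero coordinate are
the three lines~$e_jD$ and the $24$ lines $[1,u,0]$, $[1,0,u]$, $[0,1,u]$
with $u\in Q$.  In particular, exactly ten root lines are orthogonal
to~$e_1D$.
\end{lemma}

\begin{proof}
A root is a vector $\lambda\in\HJ$ whose reduced norms
$n_j=\nrd(\lambda_j)$ sum to~$4$.  Coordinate permutations
preserve~$\HJ$, and the three coordinate lines are root lines.

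Suppose that $\lambda_3$ is the only zero coordinate.  Then
\eqref{eq:rows} says that $\lambda_1\equiv\lambda_2\pmod{2\cI}$ and that
both lie in~$\mathfrak P$.  So $n_1/2$ and $n_2/2$ are totally positive
integers with sum~$2$, which forces $n_1=n_2=2$.  There are $15$ nonzero
classes in $\mathfrak P/2\cI$, so Lemma~\ref{lem:lifts}(b) gives
$15\cdot8^2$ roots, spanning $15\cdot8^2/120=8$ lines.  These are the
lines $[1,u,0]$ with $u\in Q$, because $u\pi\equiv\pi\pmod{2\cI}$ for
$\pi\in\mathfrak P$.

Suppose that no coordinate is zero.  The positive integers $T(n_j)$ sum
to~$4$, so two of the~$n_j$ lie in $\{1,\tau^2\}$.  They are not
both~$\tau^2$, since $2\tau^2>4$.  Up to order, therefore,
\[
 (n_1,n_2,n_3)=(1,1,2)\quad\text{or}\quad(1,\tau^2,\tau^{-2}).
\]
Each such line contains a unique root with $\lambda_1=1$.  For this root,
\eqref{eq:rows} becomes
\[
 \lambda_2\equiv\begin{pmatrix}n_2&t\\0&1\end{pmatrix},\qquad
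 \lambda_3\equiv\begin{pmatrix}1+n_2&t\\0&1\end{pmatrix}
 \pmod{2\cI},\qquad t\in\F_4,
\]
and $1+n_2\equiv n_3\pmod2$.  Lemma~\ref{lem:lifts} gives
$4\cdot2\cdot8=64$ lines in the first case and $4\cdot2\cdot2=16$ in the
second.  Allowing for the order of the coordinates, the total is
\[
 3+3\cdot8+3\cdot64+6\cdot16=315.\qedhere
\]
\end{proof}

By Propositions~\ref{prop:dichotomy}(b) and~\ref{prop:frames}, $G$ is
transitive on root lines, and there are $315\cdot10$ ordered frames.
Therefore
\begin{equation}\label{eq:order}
 |G|=315\cdot10\cdot384=1\,209\,600.
\end{equation}

\section{Simplicity and the Hall--Janko group}\label{sec:simple}

\subsection{The action on root lines}

Let $G_1$ be the stabilizer of~$e_1D$ in~$G$.  By~\eqref{eq:order}, its
order is $3840=256\cdot15$.  It contains the transposition~$\sigma$ of the
last two coordinates.  It also contains the group
\[
 U=\{\diag(u_1,u_2,u_3):u_j\in Q,\ u_1u_2u_3=\pm1\}
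\]
of order~$128$.  Indeed, modulo~$2$ an element of~$U$ adds $t_j$ times the
second row of~$\lambda_j$ to its first row, where $t_1+t_2+t_3=0$, and
this preserves~\eqref{eq:rows}.

\begin{lemma}[primitivity]\label{lem:primitive}
The action of~$G$ on the root lines is primitive, with kernel~$\{\pm1\}$.
\end{lemma}

\begin{proof}
An element of the kernel is diagonal.  As it fixes $[1,1,0]$ and
$[1,0,1]$, it has the form $\diag(u,u,u)$ with $u\in\cI^1$.  As it fixes
$[1,v,0]$ for all $v\in Q$, the unit~$u$ commutes with~$Q$.  Since $Q$
spans~$D$ over~$K$, we get $u=\pm1$.

Let $B$ be a block containing~$e_1D$, so that $B$ is $G_1$-invariant.  The
ten root lines orthogonal to~$e_1D$ form one $G_1$-orbit, by transitivity
on ordered frames.  The subgroup
$E=\{\diag(1,u,\pm u):u\in Q\}$ of~$U$ has order~$16$ and acts freely on
the lines with no zero coordinate.  The $16$ remaining lines $[1,u,0]$ and
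$[1,0,u]$ form one orbit of $\langle E,\sigma\rangle$.  Hence
$|B|\equiv1$ or $11\pmod{16}$.  The only divisors of~$315$ in these
classes are $1$ and~$315$.
\end{proof}

\begin{proposition}[normal subgroups]\label{prop:normal}
A normal subgroup~$N$ of~$G$ which is not contained in $\{\pm1\}$
equals~$G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:primitive}, $N$ is transitive on root lines.  So it
suffices to show that the order of $N_1=N\cap G_1$ is divisible by $256$
and by~$15$.

For a root~$x$ on a line~$\ell$, the reflection
$s_\ell(v)=v-x\,\hT(x,v)$ belongs to~$G$.  For $n\in N$ we have
$s_\ell s_{n\ell}=s_\ell ns_\ell^{-1}n^{-1}\in N$.  Thus $N$ contains all
products of two such reflections.  The reflection in $[1,u,0]$ is
\[
 (\lambda_1,\lambda_2,\lambda_3)\longmapsto
 (-\overline u\lambda_2,\,-u\lambda_1,\,\lambda_3).
\]
Multiplying it by the reflection in $[1,1,0]$ gives
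$\diag(\overline u,u,1)\in N$ for all $u\in Q$.  Likewise
$\diag(\overline v,1,v)\in N$ for all $v\in Q$.  When $u$ and~$v$ do not
commute, the commutator of these two elements is the reflection
$\diag(-1,1,1)$.  So $N$ contains every~$s_\ell$, in particular the sign
changes and $\sigma=s_{[0,1,-1]}$.  The elements just listed generate
$U\rtimes\langle\sigma\rangle$, a subgroup of~$N_1$ of order~$256$.

The group~$G_1$ is transitive on the five frames containing~$e_1D$.
These are completed by $\{e_2D,e_3D\}$ and by the four pairs
$\{[0,1,u],[0,1,-u]\}$ with $u\in Q/\{\pm1\}$.  The elements
$\diag(\overline v,1,v)$ of~$N_1$ induce the three double transpositions
fixing the first frame.  Since $N_1$ is normal in~$G_1$, its image
in~$S_5$ contains all double transpositions, and hence~$A_5$.  So $15$
divides~$|N_1|$.
\end{proof}

\subsection{The identification}\label{sec:identification}

We use two published results: every simple group of order $604\,800$ is
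isomorphic to~$J_2$ \cite{HallWales}, and the Schur multiplier of~$J_2$
has order~$2$ \cite{McKayWales}.  By the latter, $J_2$ has a unique
perfect double cover, which is the group denoted~$2.J_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:dichotomy} and~\ref{prop:frames}, every
unimodular lattice of rank~$3$ is isometric to $\cI^3$ or to~$\HJ$.  By
Lemma~\ref{lem:tits} and Remark~\ref{rem:genus}, these are two distinct
classes of~$\cG_3$.  Proposition~\ref{prop:dichotomy}(a) gives the group
of~$\cI^3$, of order $120^3\cdot6=10\,368\,000$.

The group~$G$ of~$\HJ$ has order $1\,209\,600$ by~\eqref{eq:order}.
Proposition~\ref{prop:normal} shows that $G/\{\pm1\}$ is simple of order
$604\,800$, and hence isomorphic to~$J_2$.  In particular the commutator
subgroup of~$G$ is not contained in $\{\pm1\}$, so it equals~$G$ by the
same proposition.  Therefore $G\cong2.J_2$.
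\end{proof}

\begin{remark}[comparison with the mass formula]
The theorem gives the mass
\[
 \frac1{10\,368\,000}+\frac1{1\,209\,600}=\frac{67}{72\,576\,000}.
\]
This agrees with the value $2^{-6}\zeta_K(-1)\zeta_K(-3)\zeta_K(-5)$ from
which the proof in \cite{Hoehn} starts, and so provides an independent
check on the counts above.
\end{remark}

\end{document}
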